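\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}
\title[Functional equations for double series]
{A short proof of the functional equations for double series of Euler type
with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choie and Matsumoto found two functional equations for the double series
$\sum a(n)m^{-s_1}(m+n)^{-s_2}$, one for general coefficients and one for the
coefficients of a cusp form. We give a short proof of both, including the
meromorphic continuation of all the functions involved. The confluent
hypergeometric series in the two equations are two expansions of the same
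integral along the positive real axis. The Lipschitz summation formula relates
this integral to the double series, and Taylor's formula continues it to $\CC^2$.
\end{abstract}
\maketitle

\section{\bf{Introduction}}\label{sec-intro}

Manin's iterated Mellin transforms of cusp forms \cite{Man} lead to multiple
Dirichlet series which resemble multiple zeta-functions, but carry Fourier
coefficients in the numerator. With this motivation, Choie and Matsumoto
\cite{CM} attached to a complex sequence $\A=\{a(n)\}_{n\geq 1}$ the series
\begin{equation}\label{L2}
L_2(s_1,s_2;\A)=\sum_{m,n\geq 1}\frac{a(n)}{m^{s_1}(m+n)^{s_2}}
\qquad(s_j=\sigma_j+it_j).
\end{equation}

When all $a(n)=1$, this is the Euler double zeta-function, whose functional
equation is due to Matsumoto \cite{Mat04}. That equation is modelled on
Hurwitz's formula for $\zeta(s,\alpha)$. On its dual side, the terms of a
Dirichlet series are replaced by values of the confluent hypergeometric function
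\begin{equation}\label{Psi}
\Psi(a,b;x)=\frac{1}{\Gamma(a)}\int_0^{e^{i\phi}\infty}
e^{-xt}t^{a-1}(1+t)^{b-a-1}dt
\end{equation}
($\Re a>0$, $|\phi|<\pi$, $|\phi+\arg x|<\pi/2$). Two equations of this kind
are proved for \eqref{L2} in \cite{CM}. The first, with dual series $F_\pm$,
holds for general $\A$. The second, with dual series $H_{2,N}^\pm$, holds for
cusp forms and depends on the modular relation.

The proof in \cite{CM} follows a method of Motohashi \cite{Mot} and of Katsurada
and Matsumoto \cite{KM}. One removes a singular part from a double integral,
passes to a Hankel contour and sums residues, and then continues $F_\pm$ by the
asymptotic expansion of $\Psi$. The second equation needs two further arguments:
a convergence proof for $H_{2,N}^\pm$ in several cases, and a continuation of
$H_{2,N}^\pm$ by Mellin inversion and deformation of contours.

Toma \cite{Tom} obtained a shorter proof of the first equation, in a more general
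setting, from an idea of Kiuchi, Tanigawa and Zhai \cite{KTZ} (see also
\cite[Appendix]{Ono}). It shifts the path in a Mellin--Barnes integral, and then
uses the functional equation of $\zeta(s)$, the Barnes integral for $\Psi$, and the
asymptotic expansion of $\Psi$ with an estimate of the remainder. It does not
treat the second equation. For that one we know only the proof of \cite{CM},
which is extended in \cite{CM2} to series with additional parameters.

Here we obtain both equations from the single expression
\begin{equation}\label{G}
G_\pm(u,v)=\sum_{m\geq 1}\int_0^\infty
\frac{f(iy)\,y^{v-1}}{(y\pm im)^{u}}\,dy,
\qquad f(\tau)=\sum_{n\geq 1}a(n)e^{2\pi in\tau}.
\end{equation}
Expanding $f$ at $\infty$ gives $F_\pm$, and expanding $f$ at the cusp $0$ gives
$H_{2,N}^\mp$. So only one function has to be continued, and Taylor's formula
does this. The tools are the gamma integral, an absolutely convergent Fourier
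series, Fubini's theorem and the meromorphy of $\zeta(s)$. We move no contour,
need no estimate on vertical lines, and use nothing about $\Psi$ beyond
\eqref{Psi}.

\section{\bf{Statement of results}}\label{sec-results}

All complex powers have their principal values. We make two assumptions on $\A$:
\begin{enumerate}
\item[(i)] for some $\theta\geq 0$, the series
$L(s,\A)=\sum_{n\geq 1}a(n)n^{-s}$ converges absolutely when $\Re s>\theta$;
\item[(ii)] $L(s,\A)$ extends to a meromorphic function on $\CC$.
\end{enumerate}
In \cite{CM} it is required that $a(n)\ll n^{(\kappa-1)/2+\varepsilon}$, which
gives (i) with $\theta=(\kappa+1)/2$, and that (ii) hold with finitely many poles.

The series \eqref{L2} converges absolutely and locally uniformly in the region
\begin{equation}\label{region}
\sigma_2>\theta,\qquad \sigma_1+\sigma_2>\theta+1.
\end{equation}
To see this, choose $\theta<c<\min(\sigma_2,\sigma_1+\sigma_2-1)$ and use
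$(m+n)^{\sigma_2}\geq n^cm^{\sigma_2-c}$. In the notation of \cite{CM}, put
\begin{align}
L_1(s_1,s_2;\A)&=\frac{\Gamma(1-s_1)\Gamma(s_1+s_2-1)}{\Gamma(s_2)}
L(s_1+s_2-1,\A),\label{L1}\\
F_\pm(s_1,s_2;\A)&=\sum_{l\geq 1}\Bigl(\sum_{n\mid l}n^{s_1+s_2-1}a(n)\Bigr)
\Psi(s_2,s_1+s_2;\pm 2\pi il).\label{F}
\end{align}

\begin{thm}[{The first equation; \cite[Theorem 2.1]{CM}}]\label{thm-1}
Assume {\rm (i)} and {\rm (ii)}. The series \eqref{F} converge absolutely for
$\sigma_1<1-\theta$, $\sigma_2>1$. The functions $F_\pm$ and $L_2$ extend
meromorphically to $\CC^2$, where they satisfy
\begin{align}\label{fe-1}
&L_2(s_1,s_2;\A)=L_1(s_1,s_2;\A)\\
&\quad+\Gamma(1-s_1)\{F_+(1-s_2,1-s_1;\A)+F_-(1-s_2,1-s_1;\A)\}.\notag
\end{align}
\end{thm}

Next let the function $f$ in \eqref{G} be a cusp form of weight $\kappa$ for
$\Gamma_0(N)$, and write $f$ in place of $\A$. We may suppose $\kappa$ even,
since otherwise $f=0$. We need two standard facts (see
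\cite[Chapters 2 and 4]{Miy}). First,
\begin{equation}\label{ftilde}
\widetilde f(\tau)=(\sqrt N\tau)^{-\kappa}f\Bigl(-\frac{1}{N\tau}\Bigr)
=\sum_{n\geq 1}\widetilde a(n)e^{2\pi in\tau}
\end{equation}
is also such a cusp form. Secondly, $a(n),\widetilde a(n)\ll n^{\kappa/2}$
(Hecke's bound). Hence we can fix a $\theta$ for which (i) holds for both
sequences. Any such $\theta$ will do; Deligne's bound allows
$\theta=(\kappa+1)/2$, which gives the regions of convergence found in \cite{CM}.
Put
\begin{equation}\label{H}
H_{2,N}^\pm(s_1,s_2;\widetilde f)=\sum_{m,n\geq 1}
\frac{\widetilde a(n)}{m^{s_1+s_2}}
\Psi\Bigl(s_1+s_2,s_2;\pm\frac{2\pi in}{Nm}\Bigr).
\end{equation}

\begin{thm}[{The second equation; \cite[Theorem 2.5]{CM}}]\label{thm-2}
Let $f$ be a cusp form as above. The series \eqref{H} converge absolutely for
$\sigma_1>0$, $\sigma_2>\theta+1$. They extend meromorphically to $\CC^2$, and
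\begin{align}\label{fe-2}
&L_2(s_1,s_2;f)=L_1(s_1,s_2;f)\\
&\quad+\frac{(2\pi)^{s_1+s_2-1}\Gamma(1-s_1)\Gamma(\kappa-s_1-s_2+1)}
{N^{\kappa/2}\,\Gamma(s_2)}\notag\\
&\qquad\times\bigl\{e^{\pi i(1-s_1-s_2)/2}
H_{2,N}^+(-s_1,\kappa-s_2+1;\widetilde f)\notag\\
&\qquad\qquad+e^{\pi i(s_1+s_2-1)/2}
H_{2,N}^-(-s_1,\kappa-s_2+1;\widetilde f)\bigr\}.\notag
\end{align}
\end{thm}

Theorem \ref{thm-1} is proved in Sections \ref{sec-lip} to \ref{sec-first}, and
Theorem \ref{thm-2} in Section \ref{sec-second}. The same formulas give the
trivial zeros of \cite[Corollary 2.6]{CM} and restrict the poles of
$H_{2,N}^\pm$ to one hyperplane, as we show in Section \ref{sec-cor}.

\begin{cor}\label{cor}
For a cusp form $f$, the functions $\Gamma(s_2)L_2(s_1,s_2;f)$ and
$s_1H_{2,N}^\pm(s_1,s_2;\widetilde f)$ are entire. In particular,
$L_2(s_1,s_2;f)$ vanishes on the hyperplanes $s_2=0,-1,-2,\ldots$.
\end{cor}

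\begin{rmk}
The ingredients have the following origins. Formula \eqref{lip} below is
Lipschitz's \cite{Lip}, and we include its usual proof. Knopp and Robins
\cite{KR} derived Hurwitz's formula from it; for a recent application to another
Dirichlet series in one variable, see Banks \cite{Ban}. Up to elementary factors,
the sums \eqref{G} already occur in \cite[Section 5]{CM}, as the outcome of the
residue calculation. They are evaluated there in terms of both dual series, but
the two series are then continued separately. Our expansion \eqref{taylor}
corresponds to the expansion of $F_\pm$ in \cite[Section 6]{CM}. The
simplification consists in reaching \eqref{G} directly, and in doing the
estimates and the continuation on \eqref{G} before $\Psi$ is introduced.
\end{rmk}

\section{\bf{An integral expression by Lipschitz summation}}\label{sec-lip}

From now on we write
$$
u=1-s_1,\qquad v=s_2.
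$$
We shall often use the gamma integral
$\int_0^\infty e^{-zt}t^{s-1}dt=\Gamma(s)z^{-s}$, valid for $\Re s>0$, $\Re z>0$.
Together with (i), it gives
\begin{equation}\label{major}
\sum_{n\geq 1}|a(n)|\int_0^\infty e^{-2\pi ny}y^{c-1}dy<\infty
\qquad(c>\theta),
\end{equation}
and
\begin{equation}\label{Lambda}
\Lambda(s):=\int_0^\infty f(iy)y^{s-1}dy=(2\pi)^{-s}\Gamma(s)L(s,\A)
\qquad(\Re s>\theta).
\end{equation}
By (ii), $\Lambda$ is meromorphic on $\CC$. Fix $\beta\in[-\infty,\theta]$ such
that the integral in \eqref{Lambda} converges absolutely for $\Re s>\beta$. The
choice $\beta=\theta$ is always possible and suffices for Theorem \ref{thm-1}.
For cusp forms we shall take $\beta=-\infty$.

If $y\geq 0$ and $m\geq 1$, then $|y\pm im|\geq m$ and
$|\arg(y\pm im)|\leq\pi/2$. Thus
\begin{equation}\label{bound}
|(y\pm im)^{-u}|\leq e^{\pi|\Im u|/2}\,m^{-\Re u}\qquad(\Re u\geq 0).
\end{equation}
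It follows that \eqref{G} converges absolutely and locally uniformly, and so is
holomorphic, in the region
\begin{equation}\label{region-G}
\Re u>1,\qquad\Re v>\beta.
\end{equation}

\begin{prop}\label{prop-lip}
For $\Re u>1$ and $\Re(v-u)>\theta$, we have
\begin{equation}\label{basic}
L_2(s_1,s_2;\A)=L_1(s_1,s_2;\A)
+\frac{(2\pi)^{v-u}\Gamma(u)}{\Gamma(v)}\{G_+(u,v)+G_-(u,v)\}.
\end{equation}
\end{prop}

\begin{proof}
The point $(s_1,s_2)$ lies in \eqref{region}, so termwise integration gives
\begin{equation}\label{mellin}
(2\pi)^{-v}\Gamma(v)L_2(s_1,s_2;\A)
=\int_0^\infty f(iy)y^{v-1}\sum_{k\geq 1}k^{u-1}e^{-2\pi ky}\,dy.
\end{equation}
Fix $y>0$, and let $g(t)=t^{u-1}e^{-2\pi ty}$ for $t>0$ and $g(t)=0$ for
$t\leq 0$. Since $\Re u>1$, the periodic function $\sum_{k\in\mathbb{Z}}g(t+k)$
is continuous. Its Fourier coefficients
$$
\int_0^\infty g(t)e^{-2\pi imt}dt=(2\pi)^{-u}\Gamma(u)(y+im)^{-u}
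$$
are absolutely summable, so it equals its Fourier series everywhere. At $t=0$
this says
\begin{equation}\label{lip}
\sum_{k\geq 1}k^{u-1}e^{-2\pi ky}
=(2\pi)^{-u}\Gamma(u)\sum_{m\in\mathbb{Z}}(y+im)^{-u}.
\end{equation}
Hence the right-hand side of \eqref{mellin} equals
$$
(2\pi)^{-u}\Gamma(u)\{\Lambda(v-u)+G_+(u,v)+G_-(u,v)\},
$$
the three absolutely convergent parts coming from $m=0$, $m>0$ and $m<0$. Since
$v-u=s_1+s_2-1$, formula \eqref{basic} now follows from \eqref{Lambda}.
\end{proof}

\section{\bf{The meromorphic continuation of $G_\pm(u,v)$}}\label{sec-cont}

\begin{prop}\label{prop-cont}
The functions $G_\pm$ extend meromorphically from the region \eqref{region-G}
to $\CC^2$.
\end{prop}

\begin{proof}
For $0\leq\lambda\leq 1$, define $G_\pm(u,v;\lambda)$ by \eqref{G} with
$\lambda y\pm im$ in place of $y\pm im$. By \eqref{bound}, it converges absolutely
and locally uniformly in \eqref{region-G}, with a majorant independent of
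$\lambda$. For an integer $M\geq 1$, Taylor's formula in $\lambda$ reads
\begin{align*}
(y\pm im)^{-u}&=\sum_{j=0}^{M-1}\binom{-u}{j}y^j(\pm im)^{-u-j}\\
&\quad+M\binom{-u}{M}\int_0^1(1-\lambda)^{M-1}y^M
(\lambda y\pm im)^{-u-M}d\lambda.
\end{align*}
Inserting this into \eqref{G}, we obtain, in the region \eqref{region-G},
\begin{align}\label{taylor}
G_\pm(u,v)&=\sum_{j=0}^{M-1}\binom{-u}{j}(\pm i)^{-u-j}\zeta(u+j)\Lambda(v+j)\\
&\quad+M\binom{-u}{M}\int_0^1(1-\lambda)^{M-1}
G_\pm(u+M,v+M;\lambda)\,d\lambda.\notag
\end{align}
The finite sum is meromorphic on $\CC^2$, and the last term is holomorphic for
$\Re u>1-M$, $\Re v>\beta-M$. These regions increase to $\CC^2$ as $M\to\infty$.
\end{proof}

\section{\bf{Completion of the proof of Theorem \ref{thm-1}}}\label{sec-first}

Let $x\neq 0$ be purely imaginary and $\Re u>0$. With $\phi=-\arg x$ and $t=r/x$,
the definition \eqref{Psi} becomes
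\begin{equation}\label{Psi-1}
\Gamma(u)x^u\Psi(u,u-v+1;x)=\int_0^\infty e^{-r}r^{u-1}(1+r/x)^{-v}dr.
\end{equation}
Suppose also that $\Re v>0$. Since $\Re(1/x)=0$, the function
$e^{-r-\rho-r\rho/x}r^{u-1}\rho^{v-1}$ is absolutely integrable over $r,\rho>0$.
Integrating first in $\rho$ gives $\Gamma(v)$ times \eqref{Psi-1}. Integrating
first in $r$ instead, and cancelling $\Gamma(u)$, we find
\begin{equation}\label{Psi-2}
\Gamma(v)x^u\Psi(u,u-v+1;x)
=\int_0^\infty e^{-\rho}\rho^{v-1}(1+\rho/x)^{-u}d\rho.
\end{equation}
(This is Kummer's classical transformation.) Take $x=\pm 2\pi imn$ and
$\rho=2\pi ny$. Then $(1+\rho/x)^{-u}=(\pm im)^u(y\pm im)^{-u}$, so
\begin{equation}\label{term-F}
\int_0^\infty\frac{e^{-2\pi ny}y^{v-1}}{(y\pm im)^u}\,dy
=(2\pi n)^{u-v}\Gamma(v)\Psi(u,u-v+1;\pm 2\pi imn).
\end{equation}

Now let $\Re u>1$ and $\Re v>\theta$. Multiply \eqref{term-F} by $a(n)$ and sum
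over $m,n\geq 1$. By \eqref{major} and \eqref{bound}, the sum and the integral
converge absolutely. Collecting the terms with $mn=l$, we get
\begin{equation}\label{G-F}
G_\pm(u,v)=(2\pi)^{u-v}\Gamma(v)F_\pm(1-v,u;\A).
\end{equation}
This proves the asserted convergence of \eqref{F} and, by Proposition
\ref{prop-cont}, the continuation of $F_\pm$. Substituting \eqref{G-F} into
\eqref{basic} gives \eqref{fe-1} on a non-empty open subset of the connected
region \eqref{region}. The right-hand side of \eqref{fe-1} is meromorphic on
$\CC^2$, so it is the continuation of $L_2$. Theorem \ref{thm-1} is proved.

\section{\bf{The modular relation and Theorem \ref{thm-2}}}\label{sec-second}

Let $f$ be a cusp form. At $\tau=i/(Ny)$, formula \eqref{ftilde} reads
\begin{equation}\label{modular}
f(iy)=i^\kappa N^{-\kappa/2}y^{-\kappa}
\sum_{n\geq 1}\widetilde a(n)e^{-2\pi n/(Ny)}.
\end{equation}
Thus $f(iy)\ll y^{-\kappa}e^{-2\pi/(Ny)}$ as $y\to 0$, while
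$f(iy)\ll e^{-2\pi y}$ as $y\to\infty$. Consequently $\Lambda$ is entire, (ii)
holds, and we may take $\beta=-\infty$. In particular, the meromorphic function
$G_\pm$ is given by \eqref{G} for $\Re u>1$ and \emph{all} $v\in\CC$.

Let $\Re u>1$ and $\Re v<\kappa-\theta$, and put $w=\kappa+u-v$, so that
$\Re w>0$. Apply \eqref{Psi-1} with $(w,u)$ in place of $(u,v)$, taking
$x=\pm 2\pi in/(Nm)$ and $r=2\pi n/(Ny)$. Then $1+r/x=(y\mp im)/y$. After
cancelling $(2\pi n/N)^w$ we obtain
\begin{equation}\label{term-H}
\int_0^\infty\frac{e^{-2\pi n/(Ny)}y^{v-\kappa-1}}{(y\mp im)^u}\,dy
=\frac{e^{\pm\pi iw/2}\Gamma(w)}{m^{w}}
\Psi\Bigl(w,\kappa-v+1;\pm\frac{2\pi in}{Nm}\Bigr).
\end{equation}
Multiply by $i^\kappa N^{-\kappa/2}\widetilde a(n)$ and sum over $m,n\geq 1$. The
sum and the integral converge absolutely by \eqref{bound}, because for
$c=\kappa-\Re v>\theta$ we have
$$
\sum_{n\geq 1}|\widetilde a(n)|\int_0^\infty e^{-2\pi n/(Ny)}y^{-c-1}dy
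=\Bigl(\frac{N}{2\pi}\Bigr)^c\Gamma(c)\sum_{n\geq 1}
\frac{|\widetilde a(n)|}{n^c}<\infty.
$$
By \eqref{modular}, the left-hand sides add up to $G_\mp(u,v)$. As $\kappa$ is
even, $i^\kappa e^{\pm\pi i\kappa/2}=1$, and the result is
\begin{equation}\label{G-H}
G_\mp(u,v)=\frac{e^{\pm\pi i(u-v)/2}\,\Gamma(\kappa+u-v)}{N^{\kappa/2}}
H_{2,N}^\pm(u-1,\kappa-v+1;\widetilde f).
\end{equation}
This proves the asserted convergence of \eqref{H} and, by Proposition
\ref{prop-cont}, the continuation of $H_{2,N}^\pm$. Both \eqref{basic} and
\eqref{G-H} are now identities between meromorphic functions on $\CC^2$.
Substituting the latter into the former, with $u=1-s_1$ and $v=s_2$, gives
\eqref{fe-2}. Theorem \ref{thm-2} is proved.

\begin{rmk}
Formulas \eqref{G-F} and \eqref{G-H} show that, for a cusp form, the two
functional equations agree term by term. The term of \eqref{fe-1} containing
$F_\mp$ and the term of \eqref{fe-2} containing $H_{2,N}^\pm$ are the same
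meromorphic function, expanded in different regions.
\end{rmk}

\section{\bf{Proof of Corollary \ref{cor}}}\label{sec-cor}

Let $B\geq 1$ and $\Re u\leq B$. Since $e^{-t}\ll_B t^{-B-1}$ for $t>0$, the inner
sum in \eqref{mellin} is $O_B(y^{-B-1})$. By the decay of $f(iy)$ at both ends,
the integral in \eqref{mellin} therefore converges locally uniformly on $\CC^2$.
Hence $\Gamma(s_2)L_2(s_1,s_2;f)$ is entire, and $L_2(s_1,s_2;f)$ vanishes
wherever $1/\Gamma(s_2)$ does.

Finally, since $\Lambda$ is entire, poles in \eqref{taylor} can come only from
the factors $\zeta(u+j)$. For $j\geq 1$, the simple pole at $u=1-j$ is cancelled
by a zero of $\binom{-u}{j}$. So $(u-1)G_\pm(u,v)$ is entire, and by \eqref{G-H}
so is $s_1H_{2,N}^\pm(s_1,s_2;\widetilde f)$.

\end{document}
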